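# Short proofs for size-dependent tile self-assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Schweller and Winslow proved that in size-dependent self-assembly a fixed tile set can build every k × 3 rectangle, that the same holds for squares, and that testing stability is coNP-complete. We give simpler proofs of all three theorems. In our constructions a shape that is too narrow accepts a *ruler*, and a shape that is too wide breaks at a *hinge*. One temperature step controls both tests. The target's bond graph is a tree, and the producible supertiles never have to be classified. Hardness follows from a direct reduction from the rectilinear Steiner tree problem, using a single glue.

## 1. The model and the results

We use the model of [1]. A *tile* is a non-rotatable unit square whose sides may carry *glues* of positive integer strength. Equal glues on abutting sides form a *bond*. A *supertile* is a finite placement of tiles on the grid, up to translation, and its *size* is its number of tiles. Connectedness always refers to bonds.

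A *system* consists of a finite set of tile types and a nondecreasing *temperature function* τ, which here is always positive. There are two moves.

- Supertiles α and β *combine* if they can be placed without overlap so that the bonds between them have total strength at least τ(min(|α|,|β|)).
- A supertile *breaks* into two connected parts α and β if the bonds between them have total strength less than τ(min(|α|,|β|)).

A supertile is *producible* if it can be obtained from single tiles by these moves. Producible supertiles are therefore connected. A supertile is *stable* if it cannot break. This is the meaning given in the introduction of [1] and used in its hardness proof, which also relies on both parts being connected.

A producible supertile is *terminal* if it is stable and combines with no producible supertile. A system *self-assembles* a shape if every terminal supertile has that shape.

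### Previous work

Fekete, Schweller and Winslow [1, Theorems 3.1, 4.1 and 5.1] proved the following.

1. One tile set self-assembles the k × 3 rectangle for every k ≥ 7, given a suitable τ. Their τ takes the four values 3, 4, 5, 8. Their proof lists nine families of intermediate supertiles and tracks size bounds through all combinations and breaks.
2. One tile set does the same for k × k squares. This needs a further analysis of the cuts of partly built squares.
3. Deciding stability is coNP-complete, even for two-valued τ. The reduction starts from independent set in Hamiltonian cubic planar graphs. It uses an orthogonal drawing, vertex gadgets, wires and several glue strengths.

I know of no later simplification. Related to item 3, balanced connected partitioning has since been proved NP-hard for grid graphs [2], and for planar graphs with any fixed number of parts greater than one [3]. We use none of these results.

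### What is new

The contribution is the proofs. They also give slightly stronger statements. Put

$$\tau_k(n)=\begin{cases}2 & n<k,\\ 3 & n\ge k.\end{cases}$$

**Theorem 1.** There is a set of 9 tile types that, for every k ≥ 4, has exactly one terminal supertile under τₖ. This supertile is a k × 3 rectangle.

**Theorem 2.** There is a set of 14 tile types that, for every k ≥ 4, has exactly one terminal supertile under τₖ. This supertile is a k × k square.

**Theorem 3.** Given τ and a supertile, deciding stability is coNP-complete. This holds even if τ takes two values and there is only one glue, of strength 1.

Two temperature values are the fewest possible in Theorems 1 and 2. At a constant temperature above its largest glue strength a tile set builds nothing, so constant temperatures give only finitely many behaviours.

Some ingredients are borrowed. Comparing lengths with two cooperating weak glues appears in [1]. There it accepts the right width, whereas here it rejects wrong widths. Stopping growth by blocking is standard in non-cooperative assembly (see [4]), and shaping a square by its diagonal goes back to [5]. Large pendant pieces are a standard way to simulate weights in connected partitioning (see [3]).

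## 2. Rectangles

### The tiles

The following table lists what can attach to the east and south of each of eight types.

| type | L | M | R | A | H | E | B | Z |
|---|---|---|---|---|---|---|---|---|
| east | M, R | M, R | – | E | E | E | – | – |
| south | A | – | B | H | – | – | Z | – |

Each distinct entry is one glue. It is an *output* on the east (south) side of every type that lists it, and the *input* on the west (north) side of every type that it names. The input of H, called the *hinge*, has strength 2. The other glues in the table have strength 3.

The ninth type, U, has a new glue of strength 3 on both its east and west sides. A row of U's is a *ruler*. Finally, a glue g of strength 1 sits on the south side of U and on the north sides of L and R.

Let Q(ℓ) be the following U-free supertile of width ℓ. It is drawn for ℓ = 6, with lines for bonds and a colon for the hinge.

```
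L-M-M-M-M-R
|         |
A-E-E-E-E B
:         |
H-E-E-E-E Z
```

The part H E … E that hangs from the hinge is the *tail*. It has ℓ − 1 tiles.

Call a supertile *saturated* if no glue other than g faces an empty cell. We need two observations.

**(S)** *Every terminal supertile is saturated.* Otherwise a single tile could attach, since τₖ(1) = 2.

**(T)** *A connected U-free supertile is a rooted tree growing east and south, and any L or R in it lies in its top row.* Indeed, each tile has at most one input, so it has at most one parent, to its west or north. The type L has no input, and R is joined to its ancestors by horizontal bonds only.

### Proof of Theorem 1

Let α be terminal. Steps 1–4 show that α = Q(k).

**Step 1: α contains no U.** Suppose it does. Deleting the U's leaves trees as in (T). A U can bond to such a tree only at an L or R, and then it lies in the row just above that tree. Since α is connected, all U's lie in one row and all other tiles lie below that row. The easternmost U then contradicts (S).

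**Step 2: the top row runs from L to R and has length ℓ ≥ k.** By (T), the cells north and west of the root are empty. By (S) the root has no input, so it is L. The top row is a path running east from L. Its last tile has no east output, so it is R.

Place a ruler of length ℓ, which is producible, on this row. It binds to L and R with total strength 2. Since α is terminal, τₖ(ℓ) > 2. Hence ℓ ≥ k.

**Step 3: α = Q(ℓ).** The first column is a path running south from L, so by (S) it is L, A, H. Follow the chain H E … E to its last tile. By (S), the next cell to the east is occupied. The only other tile that can lie in this row is Z, two cells below R. So the third row is complete, and Z's parent B is present. The same argument, applied to the chain A E … E, shows that the second row is complete.

**Step 4: ℓ = k.** If ℓ > k, then the tail and the rest of α each have at least k tiles. The hinge has strength 2 < 3, so α breaks, a contradiction.

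**Step 5: Q(k) is terminal.** It is producible from L one tile at a time.

Its bond graph is a tree, so a break would cut exactly one bond. Only the hinge has strength below 3, and it holds because τₖ(k − 1) = 2.

The only exposed glues of Q(k) are the two g's, in columns 1 and k. A supertile that combines with Q(k) must bind to both. Being connected, it then has at least k tiles. So the required strength is 3, while only 2 is available. ∎

## 3. Squares

Keep U, g and all conventions of Section 2, and replace the table by this one.

| type | L | C | M | R | A | G | H | E | S | D | P | Y | Z |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| east | C | M, R | M, R | – | – | – | E | E | – | P, Y | E | – | – |
| south | A, G | D | – | S | A, G | H | – | – | S | S | D | Z | – |

Now Q(ℓ) denotes the following ℓ × ℓ square, drawn for ℓ = 7.

```
L-C-M-M-M-M-R
| |         |
A D-P-E-E-E S
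| | |       |
A S D-P-E-E S
| | | |     |
A S S D-P-E S
| | | | |   |
A S S S D-P S
| | | | | |
G S S S S D-Y
:           |
H-E-E-E-E-E Z
```

**Proof of Theorem 2.** Observations (S) and (T) still hold, and Q(ℓ) is again a saturated tree with a tail of ℓ − 1 tiles. So Steps 1, 2, 4 and 5 apply word for word. Only Step 3 needs a new proof.

Write (i, j) for the cell in row i, counted from the top, and column j. We have a saturated tree α with L at (1,1) and R at (1,ℓ), where ℓ ≥ 4. By the table, α consists of:

- the top row and the first column;
- one staircase D, P, D, P, … starting at (2,2), possibly ending in D, Y, Z;
- *rays*, which are chains of E's running east from a P or H, and chains of S's running south from a D or R.

The last tile of the bottom row and the bottom tile of the last column have empty cells to their east and south. By (S) they have no outputs, so both are the unique Z. Thus the staircase ends with Z at some cell (s,s), and α lies in the square [1,s]². In particular s ≥ ℓ ≥ 4.

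The cell (s−2, s) faces the east output of the last P, so it is occupied, necessarily by a ray tile. An E in the last column would violate (S), so this tile is an S. There is no D in column s, so its ray starts at R. Hence s = ℓ, and the last column is as drawn.

Likewise, the cell (s, s−1) faces the south output of the last D and must hold an E. There is no P in row s, so its ray starts at H. Hence the first column and the bottom row are as drawn.

The remaining cells form two triangles. The upper one can be entered only by the rays from the P's, one per row. The lower one can be entered only by the rays from the D's, one per column. By (S), these rays fill both triangles. So α = Q(ℓ). ∎

## 4. Stability

For a finite set V of points with positive integer coordinates, let st(V) be the least length of a connected union of horizontal and vertical segments containing V. We use two classical facts.

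- Deciding whether st(V) ≤ K is NP-complete, even when all numbers are written in unary (Garey and Johnson [6]).
- The minimum is attained by a tree made of edges of the grid formed by the horizontal and vertical lines through the points of V (Hanan [7]). In particular, st(V) is an integer.

The idea is to hang a heavy weight next to each point of V on a light mesh. One part of any break will have to collect all the weights while using little of the mesh.

**Proof of Theorem 3.** As in [1], τ is given so that it can be evaluated in polynomial time. A break is then a certificate of instability, so the problem is in coNP.

For hardness, take an instance (V, K) and put p = |V|. After doubling all numbers, we have V ⊆ {2, 4, …, m−1}² for some odd m. We may assume p ≥ 2 and K < m², since otherwise the answer is trivially yes. Put

$$q=2m^2+2,\qquad w=(q-1)^2,\qquad d=qK+p+1.$$

**Construction.** We now use Cartesian coordinates. The supertile has three kinds of pieces, and neighbouring tiles within a piece are bonded.

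- The *mesh* occupies the integer points of [q, qm]² that have a coordinate divisible by q. Its size is N = m² + 2m(m−1)(q−1), so
$$d<qm^2\le N\le 2qm^2<w.$$
- For each (x,y) ∈ V, a *weight* of w tiles fills the hole of the mesh northeast of (qx, qy). It has one bond to the mesh, at its *anchor* (qx+1, qy).
- The *ballast* is a row of pw + d − N tiles, bonded to the west side of the mesh tile (q,q). Its size lies strictly between 0 and pw.

Put a single glue of strength 1 on exactly the bonded sides. The supertile is connected and has s = 2pw + d tiles, a polynomial number. Let τ(n) = 1 for n < pw, and τ(n) = 2s otherwise.

Every cut has at least one and fewer than 2s bonds. So a break is exactly a partition into two connected parts whose sizes lie in [pw, pw + d]. We show that one exists if and only if st(V) ≤ K.

**From a break to a tree.** Each weight, and also the ballast, has fewer than pw tiles and hangs from a single mesh tile. The part not containing that mesh tile is connected and too large to fit inside the piece, so it misses the piece. Thus each piece stays whole, together with its mesh tile.

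Let X be the part without the ballast. If X missed a weight, then |X| ≤ (p−1)w + N < pw. So X contains all weights, all anchors, and at most d mesh tiles. These mesh tiles are connected. Take a spanning tree of them and join each anchor to its point of qV by a unit segment. The total length is at most

$$d-1+p=qK+2p<q(K+1).$$

Hence st(V) < K + 1, and so st(V) ≤ K.

**From a tree to a break.** Divide [0, q(m+1)]² into *boxes* of side 2q. Since V has even coordinates, Hanan's theorem gives a tree F of length at most qK that contains qV, is a union of box sides, and avoids the outer boundary. Let X consist of the tiles on F, the anchors and the weights. Then X is connected and pw ≤ |X| ≤ pw + d. It remains to show that the complement of X is connected.

The mesh runs along box sides and along *spokes*, which join box centres to midpoints of sides. A tile outside X on a spoke can follow the spoke to its centre. A side not in F meets X at most in its endpoints and in an anchor next to an endpoint in X. So a tile outside X on such a side can walk to the midpoint, and from there to a centre. The ballast hangs from the centre (q,q).

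Finally, F has no cycle, so it separates no two boxes. All centres are therefore joined by spokes through sides not in F. Hence the complement of X is connected. ∎

## 5. A remark on waste

The rectangle proof in [1] ends with an observation that its theorem does not require: every producible supertile can become terminal through combinations and breaks. Our system also has this property, where one keeps a chosen piece after each break. It does not recycle every individual tile, since U never occurs in the target.

**Proposition 4.** In the system of Theorem 1, Q(k) can be reached from every producible supertile α.

*Proof.* It suffices to reach a free tail H E … E with at least k tiles. To such a tail attach A, then L, then the rest of a top row of length k. Break the hinge, keep the upper piece, and complete it to Q(k).

Suppose α contains a U. As in Step 1, its U's lie above everything else. Extend the easternmost ruler k columns beyond the rest of α, and attach the pair LR under its last two tiles. Add A and a tail of k tiles, and break the tail off.

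Suppose α contains no U. By (T) we can add ancestors until the root is L, and then complete the top row and first column. Let ℓ be the length of the top row. If ℓ < k, attach a ruler and use the previous case. If ℓ = k and Z is present, we have a part of Q(k) and can complete it. Otherwise nothing obstructs the tail in the first k columns, so we grow it to at least k tiles and break it off. ∎
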